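# The quadratic barrier in sparse low-rank recovery: hardness under restricted isometry, and optimal sketches

Claude

*Autonomous unpublished manuscript*

**Abstract.** The restricted isometry property (RIP) guarantees stable polynomial-time recovery of sparse vectors and of low-rank matrices. Foucart, Gribonval, Jacques and Rauhut asked whether it does so for matrices that are both $s$-sparse and low-rank, from about $s^\gamma$ measurements for some $\gamma<2$. Assuming that planted clique needs time $n^{(\log n)^{1-o(1)}}$, we prove that the answer is no for every $\gamma<2$. This holds for rank-one signals, with arbitrarily small RIP constant and arbitrarily small noise. In contrast, we give a designed sketch with $O(s(r+\log N))$ measurements that approximates any $N\times N$ matrix within a constant factor of its best $s$-sparse rank-$r$ approximation. Its decoding time is nearly linear in $s$.

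## 1. Introduction

Let $\mathcal M_{s,r}$ be the set of real $N\times N$ matrices of rank at most $r$ with at most $s$ nonzero rows and at most $s$ nonzero columns. Norms of vectors and matrices are Euclidean (Frobenius) unless marked otherwise. A linear map $\mathcal A:\mathbb R^{N\times N}\to\mathbb R^m$ has $\mathrm{RIP}(t,r,\delta)$ if
$$(1-\delta)\|Z\|^2\le\|\mathcal AZ\|^2\le(1+\delta)\|Z\|^2\qquad\text{for all }Z\in\mathcal M_{t,r}.$$
Random maps have this property with $m=O(t(r+\log(eN/t)))$. Under $\mathrm{RIP}(2s,2r,\delta)$, exhaustive search recovers any $X\in\mathcal M_{s,r}$ from $\mathcal AX+e$ with error $O(\|e\|)$. So for constant rank, about $s$ measurements determine $X$, up to logarithms. The known efficient general-purpose decoders need about $\min(s^2,N)$.

### Previous results

**General measurements.** Ordinary compressed sensing recovers $X$ from $O(s^2\log N)$ random measurements by ignoring its rank. Oymak et al. [1] proved that combining the usual convex penalties does essentially no better than using one structure alone.

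Foucart, Gribonval, Jacques and Rauhut [2] asked for an efficient, stable decoder for arbitrary RIP measurements. Their proposed route uses RIP of order $s^\gamma$ and rank $O(r)$. They showed that their analysis cannot reach $\gamma=1$, and left both the existence of a decoder and the exponent $\gamma\in[1,2]$ open. See [3, §2.4] for a 2026 account of the gap.

**Hardness.** The known planted clique reductions for sparse PCA [4] and sparse phase retrieval [5] operate at low signal-to-noise ratio. They do not exclude a guarantee of the form $O(\|e\|)$. For noiseless sparse phase retrieval there is evidence from low-degree polynomials [6].

**Designed measurements.**

- Nested operators use $O(rs\log(N/s))$ measurements, with decoding time polynomial in $N$ [7, 2].
- For constant rank, Liu and Venkataramanan [8] decode exact signals in time independent of $N$. They use $O(s^2/\log s)$ measurements for disjoint supports and $O(s^2)$ otherwise. Their noisy decoder takes time about $N^2$ and has no proved guarantee. They pose overlapping supports, fast noisy decoding and noisy guarantees as open problems.
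- For arbitrary inputs and constant rank, Woodruff and Yasuda [9] obtain relative error $1+\varepsilon$ with $\tilde O(s)$ measurements in exponential time, or with $\tilde O(s^2)$ in polynomial time.

### New results

Fix constants $\gamma\in[1,2)$, $C\ge2$, $r\ge2$ and $\delta,\sigma\in(0,1)$. Let $C_\delta$ be any sufficiently large constant.

> **Problem REC.** The input is an integer $s$, a map $\mathcal A$ and a vector $y\in\mathbb R^m$. With $t=\lceil Cs^\gamma\rceil$, it is promised that
>
> - $\mathcal A$ has $\mathrm{RIP}(t,r,\delta)$ and $m=\lceil C_\delta\,t(r+\ln(eN/t))\rceil$;
> - $\|y-\mathcal A(xx^\top)\|\le\sigma$ for some $s$-sparse unit vector $x$.
>
> The task is to output $\hat X$ with $\|\hat X-xx^\top\|\le1/2$.

**Theorem 1.** *Suppose that, for some choice of these constants, a randomized polynomial-time algorithm solves REC with probability at least $2/3$. Then for every $\beta\in(0,1/2)$ one can distinguish $G(n,1/2)$ from $G(n,1/2)$ with a planted clique of size $\lceil n^\beta\rceil$, with error probability $o(1)$, in time*
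$$n^{O\left((\log n)^{1-(2-\gamma)/108}\right)}.$$
*For $\gamma=1$, this holds even if the algorithm is only required to work when $s=N^{\alpha+o(1)}$, for any fixed $\alpha\in(0,1)$.*

The conclusion contradicts the hypothesis that planted clique needs time $n^{(\log n)^{1-o(1)}}$. That hypothesis is implied by the Strongish Planted Clique Hypothesis of Manurangsi, Rubinstein and Schramm [10], which says that the known $n^{O(\log n)}$ running time is optimal. To my knowledge it is unaffected by the recently announced refutations of worst-case fine-grained hypotheses (see [11]).

Under this hypothesis, the decoder sought in [2] does not exist for any $\gamma<2$. The exponent matches the $O(s^2\log N)$ measurements achieved by ignoring the rank.

Designed measurements avoid the barrier.

**Theorem 2.** *For all $r\le s\le N$ there is a random linear sketch with $O(s(r+\log N))$ measurements, and a decoder using $O(sr^2)+s\operatorname{polylog}N$ arithmetic operations, with the following property. For every fixed $X\in\mathbb R^{N\times N}$, with probability at least $0.9$, the decoder outputs the factors of a matrix $\hat X\in\mathcal M_{s,r}$ such that*
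$$\|\hat X-X\|\le C_0\min_{Z\in\mathcal M_{s,r}}\|Z-X\|,$$
*where $C_0$ is an absolute constant. The number of measurements is optimal up to a constant factor when $s\le N^{0.99}$.*

The model of [8] has constant rank and $k$-sparse singular vectors. There Theorem 2 gives $O(k\log N)$ measurements and time $k\operatorname{polylog}N$, for arbitrary overlaps and arbitrary noise.

**Scope.** Theorem 1 is the main result. It concerns decoders that work for every RIP operator and tolerate some noise. It does not settle the case of i.i.d. standard Gaussian measurements, or of exactly zero noise. Theorem 2 is obtained by combining known sketching tools.

### Idea of the reduction

The reduction must know $\mathcal AX$ almost exactly without knowing $X$, although $\mathcal A$ is nearly an isometry on the model. We index coordinates by small vertex sets and support the signal on the subsets of a hidden clique.

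One block of $\mathcal A$ checks that the entry $(I,J)$, suitably weighted, depends only on $I\cup J$, and that this union is a clique of typical size. This block is nearly zero on the signal. An entropy inequality shows that the only energy of a sparse low-rank matrix that it misses lies in low-degree functions on the hidden clique. A second block measures this energy, and its value on the signal is known by symmetry.

The first block is inspired by tests for unentangled quantum proofs [12, 13]. The entropy argument uses the standard duality between Brascamp–Lieb inequalities and entropy inequalities [14].

## 2. An inequality for unions of random sets

Let $0<p\le1/4$ and $q=2p-p^2$. For $I\subseteq[k]$ put $\mu_p(I)=p^{|I|}(1-p)^{k-|I|}$. If $I,J\sim\mu_p$ are independent, then $U=I\cup J$ has law $\mu_q$. Define
$$(f*g)(U)=\mathbb E[f(I)g(J)\mid U].$$
Norms of functions are $L^2$ norms under these laws. The degree of a function is its degree as a multilinear polynomial in the membership bits. Put
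$$\eta=p^3/2,\qquad \xi=\exp(-p^8k/6000).$$

**Lemma 3.** *Let $W$ be a family of subsets of $[k]$, each of size at least $(q-\eta/4)k$.*

*(a) If the support of $g$ has $\mu_p$-measure at most $e^{-\eta k}$, then $\|\mathbf 1_W(f*g)\|\le\xi\|f\|\|g\|$.*

*(b) For all $f,g$ there is $h$ of degree at most $2p^2k$ with $\|\mathbf 1_W(f*g-h)\|\le4\xi\|f\|\|g\|$.*

**Proof of (a).** By duality, and after taking absolute values, it suffices to prove
$$\Lambda:=\mathbb E[f(I)g(J)h(U)]\le\xi$$
for nonnegative unit-norm $f,g,h$ with $h$ supported on $W$. Assume $\Lambda>0$. Let $\nu$ be the law of $(I,J)$ with density $fgh/\Lambda$ relative to $\mu_p\times\mu_p$.

Write $D(\cdot)$ for the relative entropy of a law with respect to the corresponding original law, and set
$$\Phi(\nu)=2D(\nu)-D(\nu_I)-D(\nu_J)-D(\nu_U).$$
Jensen's inequality gives $\mathbb E_\nu\ln f^2\le D(\nu_I)$, and likewise for $g$ and $h$. Since $2D(\nu)=\mathbb E_\nu\ln(f^2g^2h^2)-2\ln\Lambda$, we get $\Phi(\nu)\le-2\ln\Lambda$.

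Let $\rho_a$ be the conditional law under $\nu$ of the bit pair $(I_a,J_a)$, given all earlier pairs. The chain rule gives $D(\nu)=\sum_a\mathbb E D(\rho_a)$. By the chain rule and convexity, each of the three marginal divergences is at most the corresponding sum for the $\rho_a$. Hence
$$-2\ln\Lambda\ge\Phi(\nu)\ge\sum_a\mathbb E\,\Phi(\rho_a)=:k\phi. \tag{1}$$

Now consider a law $\rho$ on one pair of bits, and write $\theta q$ for its probability that the union bit is 1. Let $\rho'$ have the same law of the union bit, but the original conditional law given that bit. Then
$$\Phi(\rho)=(\text{mutual information of the two bits})+\mathrm{KL}(\rho\|\rho').$$
By Pinsker's inequality, $\rho$ is within total variation $\sqrt{\Phi(\rho)/2}$ of the product of its marginals, and also of $\rho'$. So its covariance has absolute value at most $\sqrt{\Phi(\rho)/2}$, and differs from that of $\rho'$ by at most $3\sqrt{\Phi(\rho)/2}$.

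Under $\rho'$, each bit is 1 with probability $\theta p$, and both are 1 with probability $\theta p^2$. Therefore
$$p^2\theta|1-\theta|\le3\sqrt{\Phi(\rho)}.$$
Bounding $D(\rho_U)$ by the $\chi^2$ divergence, and using $(\theta-1)^2=\theta(\theta-1)+(1-\theta)$, gives
$$D(\rho)\le\Phi(\rho)+2q(\theta-1)^2\le\Phi(\rho)+\frac{12}{p}\sqrt{\Phi(\rho)}+2(q-\theta q).$$

Apply this to each $\rho_a$ and average. The support of $g$ forces $D(\nu)\ge\eta k$, and the support of $h$ forces $\mathbb E_\nu|U|\ge(q-\eta/4)k$. By concavity of the square root,
$$\eta\le\phi+12\sqrt\phi/p+\eta/2.$$
Thus $\phi\ge(p\eta/26)^2=p^8/2704$, and (1) gives $\Lambda\le\xi$.

**Proof of (b).** Let $(\chi_A)_{A\subseteq[k]}$ be the orthonormal product basis for $\mu_p$. First suppose that $\|f\|=\|g\|=1$ and that $f$ involves only sets with $|A|>p^2k$.

Write $g=g_1+g_2$, where $g_1$ is the restriction of $g$ to $\{g^2>e^{\eta k}\}$. Markov's inequality and part (a) give $\|\mathbf 1_W(f*g_1)\|\le\xi$.

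Conditioning on $(J,U)$ reveals exactly the bits of $I$ outside $J$. Hence
$$\mathbb E[f(I)\mid J,U]=\sum_{A\cap J=\emptyset}\hat f(A)\chi_A(I).$$
Conditional expectation is a contraction, so
$$\|f*g_2\|^2\le e^{\eta k}\sum_A\hat f(A)^2(1-p)^{|A|}\le e^{\eta k-p^3k}\le\xi^2.$$
Thus $\|\mathbf 1_W(f*g)\|\le2\xi$ in this case.

In general, split $f=f_{\le}+f_>$ and $g=g_\le+g_>$ at degree $p^2k$, and take $h=f_\le*g_\le$. The coordinates are independent, so $\chi_A*\chi_{A'}$ depends only on the bits in $A\cup A'$. Hence $h$ has degree at most $2p^2k$. Finally,
$$f*g-h=f_>*g+g_>*f_\le,$$
and the previous bound applies to both terms. ∎

## 3. A locally sparse graph with one large clique

Let $G$ be the input graph on $[n]$, with $n$ large. Put $\varepsilon=2-\gamma$ and
$$k=\lfloor(\ln n)^{1/3}\rfloor,\qquad p=k^{-1/9},\qquad \ell=\lfloor(p+p^2)k\rfloor,\qquad \kappa=\lceil p^{1-\varepsilon/4}k\rceil,$$
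$$d=\Big\lceil\frac{10\log_2n}{\beta\kappa}\Big\rceil,\qquad s=\binom k{\le\ell},\qquad t=\lceil Cs^\gamma\rceil,\qquad T=4\ell t.$$
From now on,
$$W=\{U\subseteq[k]:(q-\eta/4)k\le|U|\le2\ell\}.$$

Then $\xi\to0$ and $2\ell\le\kappa\le k/2$. The bounds $(a/b)^b\le\binom ab\le\binom a{\le b}\le(ea/b)^b$ give $\ln s\sim pk\ln(1/p)$, so $T\le e^k$. They also give
$$\binom k{|U|}=s^{2+o(1)}\ \ (U\in W),\qquad \binom\kappa{\le2\ell}=s^{\varepsilon/2+o(1)},\qquad \binom k{\le2p^2k}=s^{o(1)}. \tag{2}$$

We use a randomized graph product, as in [10]. Here we need to control it in the planted case.

Let $V=[k]\times[n]^d$. A vertex $(a,z)$ lies in *part* $a$, and the coordinates of $z$ are its *entries*. Mark each vertex independently with probability $\lceil n^\beta\rceil^{-d}$. Define a graph $H$ on $V$ by joining two marked vertices in different parts when every entry of one is equal or adjacent in $G$ to every entry of the other.

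Suppose $G$ has a planted clique $K$ of size $\lceil n^\beta\rceil$. Let $S$ be the set of marked vertices whose entries all lie in $K$. Call $H$ *good* if:

1. $S$ has exactly one vertex in each part, and so is a $k$-clique.
2. Any $\kappa$ marked vertices have, together, at least $5\log_2n$ distinct entries.
3. Every set $V'\not\subseteq S$ of at most $T$ vertices contains a vertex outside $S$ with fewer than $\kappa$ neighbours in $V'$.

**Lemma 4.** *In the planted case, with probability $1-o(1)$, at least one of $\lceil ke^k\rceil$ independent markings gives a good graph.*

**Proof.** Fix $K$. The number of vertices of $S$ in each part is binomial with mean 1. So property 1 has probability at least $e^{-k}$, independently for each marking. Since $ke^k=n^{o(1)}$, it suffices to show that properties 2 and 3 fail with probability at most $n^{-1+o(1)}$.

For property 2, let $b=\lceil5\log_2n\rceil-1$, so that $b\le\beta\kappa d/2$. A union bound over sets of $b$ entries bounds the failure probability by
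$$n^b\,(kb^dn^{-\beta d})^\kappa\le k^\kappa(bn^{-\beta/2})^{\kappa d}\le n^{-1}.$$

Suppose property 2 holds and $V'$ violates property 3. Unmarked vertices are isolated, so all of $V'$ is marked. Let $F$ be the set of its entries outside $K$, and let $a=|F|$. Then $1\le a\le dT$.

For each $i\in F$, choose a vertex of $V'$ with entry $i$, and choose $\kappa$ of its neighbours in $V'$. These neighbours give a witness consisting of:

- the set $F$;
- a list of $j\le\min(T,\kappa a)$ distinct vertices with entries in $K\cup F$;
- for each $i\in F$, a choice of $\kappa$ list members having at least $5\log_2n$ distinct entries in total.

The witness *occurs* if its list is marked and every $i\in F$ is equal or adjacent to all the entries chosen for it.

For given $a$ and $j$, there are at most $n^a\big(k(|K|+a)^d\big)^jT^{\kappa a}$ witnesses. Each prescribes at least $4\log_2n$ edges at every $i\in F$. That is at least $2a\log_2n$ distinct edges, none inside $K$. So it occurs with probability at most $|K|^{-dj}n^{-2a}$.

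Also $(1+a/|K|)^{dj}\le\exp((dT)^2/|K|)\le2$. The total probability is therefore at most
$$\sum_{a\ge1}2T\,(kT)^{\kappa a}n^{-a}\le n^{-1+o(1)},$$
because $(kT)^\kappa=e^{O(k^2)}=n^{o(1)}$. ∎

## 4. The measurement operator

Index matrix rows and columns by the subsets of $V$ of size at most $2\ell$. Their number is
$$N=n^{O(\ell d)}=n^{O((\log n)^{1-\varepsilon/108})}. \tag{3}$$
Define $\mu_p(I)$ and $\mu_q(I)$ for these sets by the formulas of Section 2, which depend only on $|I|$.

For a clique $U$ of $H$, let $\bar U\subseteq[k]$ be the set of parts it meets, so $|\bar U|=|U|$. Let $\mathcal U$ be the family of cliques with $\bar U\in W$. We use three linear maps.

- $B:\mathbb R^{N\times N}\to\mathbb R^{\mathcal U}$ is given by
$$(BZ)_U=\sum_{I\cup J=U}\sqrt{\frac{\mu_p(I)\mu_p(J)}{\mu_q(U)}}\;Z_{IJ}.$$
Its rows have unit norm and disjoint supports, so $B^\top B$ is an orthogonal projection.
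- $\Sigma:\mathbb R^{\mathcal U}\to\mathbb R^W$ sends $e_U$ to $e_{\bar U}$.
- $\Pi$ is the orthogonal projection of $\mathbb R^W$ onto the space of vectors $\big(\sqrt{\mu_q(U)}\,h(U)\big)_{U\in W}$ with $\deg h\le2p^2k$.

Define
$$\mathcal A_0Z=\big(Z-B^\top BZ,\ \ \Pi\Sigma BZ\big),\qquad y_0=\Big(0,\ \big(\sqrt{\mu_q(U)}\big)_{U\in W}\Big).$$
Both can be computed from $H$ in time $N^{O(1)}$, without knowing $S$. Note that
$$\|\mathcal A_0Z\|^2-\|Z\|^2=\|\Pi\Sigma BZ\|^2-\|BZ\|^2. \tag{4}$$

For the rest of this section $H$ is good. Then $\Sigma$ is an isometry on vectors supported on subsets of $S$.

**Proposition 5 (the measurements are known).** *There is an $s$-sparse unit vector $x$ with $\|y_0-\mathcal A_0(xx^\top)\|=O(\xi)$.*

**Proof.** Let $x_I$ be proportional to $\sqrt{\mu_p(I)}$ for $I\subseteq S$ with $|I|\le\ell$, and zero otherwise.

Let $w^*_U=\sqrt{\mu_q(U)}$ for those $U\in\mathcal U$ contained in $S$, and zero otherwise. Put $X'=B^\top w^*$. The vector $\Sigma w^*$ lies in the range of $\Pi$, as $h=1$ shows. Hence $\mathcal A_0X'=y_0$.

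Consider the unit-norm array $\big(\sqrt{\mu_p(I)\mu_p(J)}\big)_{I,J\subseteq S}$. The matrix $X'$ is its restriction to $I\cup J\in\mathcal U$. The matrix $xx^\top$ is its normalized restriction to $|I|,|J|\le\ell$. By Hoeffding's inequality, each restriction omits squared norm at most
$$2e^{-2p^4k}+e^{-\eta^2k/8}=O(\xi^2).$$
So $\|xx^\top-X'\|=O(\xi)$. By (4), $\mathcal A_0$ is a contraction on matrices supported on subsets of $S$, and the claim follows. ∎

**Proposition 6 (restricted isometry).** *If $Z=\sum_jc_ju_jv_j^\top$, where all $u_j,v_j$ are $t$-sparse unit vectors, then*
$$\big|\|\mathcal A_0Z\|^2-\|Z\|^2\big|\le17\xi\Big(\sum_j|c_j|\Big)^2.$$
*In particular, by the singular value decomposition, $\mathcal A_0$ has $\mathrm{RIP}(t,r,17r\xi)$.*

**Proof.** We first connect $B$ to Section 2. Suppose $u,v$ are supported on subsets of some set of at most $k$ vertices, and identify that set with a subset of $[k]$. Put $f(I)=u_I/\sqrt{\mu_p(I)}$ and $g(J)=v_J/\sqrt{\mu_p(J)}$, extended by zero. Then $\|f\|=\|u\|$ and $\|g\|=\|v\|$. For each $U\in\mathcal U$ inside that set,
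$$B(uv^\top)_U=\sqrt{\mu_q(U)}\,(f*g)(U). \tag{5}$$

Now let $u,v$ be arbitrary $t$-sparse unit vectors. Write $w=B(uv^\top)=w^{\rm in}+w^{\rm out}$, where $w^{\rm in}$ keeps the coordinates with $U\subseteq S$.

*Step 1: $\|w^{\rm out}\|\le2\xi$.* Let $V'$ be the union of all sets in the supports of $u$ and $v$, so $|V'|\le T$. By property 3, we can repeatedly remove from $V'$ a vertex outside $S$ with fewer than $\kappa$ remaining neighbours. Order $V'$ by removal time, with $S\cap V'$ last.

For $i\in V'\setminus S$, let $V_i$ consist of $i$ and its later neighbours. Then $|V_i|\le\kappa$. Every $U$ in the support of $w^{\rm out}$ is a clique in $V'$ whose first vertex $i$ lies outside $S$, and so $U\subseteq V_i$.

Let $u^{(i)}$ and $v^{(i)}$ be the restrictions of $u$ and $v$ to the sets $I$ with $i\in I\subseteq V_i$. Such a set has first vertex $i$, so these families are disjoint for different $i$.

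The coordinates of $w^{\rm out}$ with first vertex $i$ come from two rectangles of pairs $I,J\subseteq V_i$: those with $i\in I$, and those with $i\notin I$ and $i\in J$. The restrictions of $uv^\top$ to these rectangles have rank at most one, and norms at most $\|u^{(i)}\|$ and $\|v^{(i)}\|$ respectively.

After identifying $V_i$ with a subset of $[k]$, its subsets have total $\mu_p$-measure at most $(1-p)^{k/2}\le e^{-\eta k}$. So (5) and Lemma 3(a) apply to each rectangle, and
$$\|w^{\rm out}\|^2\le\xi^2\sum_i\big(\|u^{(i)}\|+\|v^{(i)}\|\big)^2\le4\xi^2.$$

*Step 2: $\|\Pi\Sigma w^{\rm out}\|\le2\xi$.* By Step 1 and (2), the number of nonzero coordinates of $w^{\rm out}$ is at most
$$T\binom\kappa{\le2\ell}=s^{2-\varepsilon/2+o(1)}.$$
The projection $\Pi$ commutes with permutations of $[k]$, so its diagonal is constant on sets of equal size. Its trace is at most $\binom k{\le2p^2k}$. By (2), for every $U\in W$,
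$$\|\Pi e_U\|^2=\Pi_{UU}\le\binom k{\le2p^2k}\Big/\binom k{|U|}=s^{-2+o(1)}.$$
The triangle inequality and Cauchy–Schwarz now give
$$\|\Pi\Sigma w^{\rm out}\|\le s^{-1+o(1)}\|w^{\rm out}\|_1\le s^{-\varepsilon/4+o(1)}\|w^{\rm out}\|\le2\xi.$$
This is the step that needs $\gamma<2$.

*Step 3: $\|\Sigma w^{\rm in}-\Pi\Sigma w^{\rm in}\|\le4\xi$.* The vector $w^{\rm in}$ depends only on the restrictions of $u,v$ to subsets of $S$. Identify $S$ with $[k]$ through the parts. By (5) and Lemma 3(b), $\Sigma w^{\rm in}$ is within $4\xi$ of the range of $\Pi$.

*Conclusion.* Each vector bounded in Steps 1–3 is linear in $uv^\top$. So for $w=BZ$, the same bounds hold multiplied by $c=\sum_j|c_j|$. Since $\|\Sigma w^{\rm in}\|=\|w^{\rm in}\|$, we get
$$\big|\|\Pi\Sigma w\|-\|w\|\big|\le8\xi c.$$
Also $\|w\|\le c$. The absolute value of (4) is therefore at most $8\xi c(2c+8\xi c)\le17\xi c^2$. ∎

## 5. Proof of Theorem 1

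**Reducing the number of measurements.** Let $\Gamma$ have $m$ rows and independent uniform entries $\pm m^{-1/2}$. Put $\mathcal A=\Gamma\mathcal A_0$ and $y=\Gamma y_0$.

Suppose $H$ is good. By Proposition 6 and the Johnson–Lindenstrauss tail bound, each fixed unit $Z\in\mathcal M_{t,r}$ satisfies $|\|\mathcal AZ\|^2-1|\le\delta/100$, except with probability $2e^{-c_\delta m}$.

Apply the net argument of Candès and Plan [15, Lemma 3.1 and the proof of Theorem 2.3] on each of the $\binom Nt^2$ supports. It uses this concentration bound at $e^{O_\delta(tr)}$ rank-$r$ matrices per support. For large $C_\delta$, it shows that $\mathcal A$ has $\mathrm{RIP}(t,r,\delta/2)$ with probability $1-o(1)$.

By Proposition 5 and the same tail bound, $\|y-\mathcal A(xx^\top)\|=O(\xi)\le\sigma/2$ with probability $1-o(1)$. Rounding all numbers to $O(\log N)$ bits therefore leaves a valid instance of REC.

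**Finding a clique.** Suppose the algorithm returns $\hat X$ with $\|\hat X-xx^\top\|\le1/2$. Then $\|\hat X\|\le3/2$, so at most $36s^2$ entries satisfy $|\hat X_{IJ}|\ge1/(4s)$. Let $V''$ be the union of their row indices $I$. It has at most $72\ell s^2$ vertices.

We claim that $|V''\cap S|\ge\kappa$. Otherwise the subsets of $V''\cap S$ have $\mu_p$-measure at most $e^{-pk/2}$. The nonzero entries of $xx^\top$ with $I\not\subseteq V''$ then have total norm $1-o(1)$. On these at most $s^2$ positions, $\hat X$ has norm at most $1/4$. This contradicts $\|\hat X-xx^\top\|\le1/2$.

Enumerate the $\kappa$-subsets of $V''$, of which there are $e^{O(k^2)}=n^{o(1)}$. By property 2, the entries of one of them form a clique of at least $5\log_2n$ vertices in $G$.

**The test.** For each marking in Lemma 4, run this procedure $k$ times. Discard a run if the algorithm exceeds its time bound or returns a matrix of norm above $3/2$. Accept if a clique of at least $5\log_2n$ vertices is found.

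In the planted case the test accepts with probability $1-o(1)$. With probability $1-o(1)$, $G(n,1/2)$ has no such clique. The total time is $N^{O(1)}$, and (3) gives the stated bound.

**Polynomial sparsity for $\gamma=1$.** Let $b=\lceil N^{\alpha/(1-\alpha)}\rceil$. Let $E:\mathbb R^N\to\mathbb R^{Nb}$ be the isometry that repeats each coordinate $b$ times and divides by $\sqrt b$. Before compressing, replace $x$, $y_0$ and $\mathcal A_0$ by $Ex$, $(0,y_0)$ and
$$Z\mapsto\big(Z-EE^\top ZEE^\top,\ \mathcal A_0(E^\top ZE)\big).$$
The new sparsity is $sb=(Nb)^{\alpha+o(1)}$, and the noise is unchanged.

If $u$ is a $tb$-sparse unit vector, then $\|E^\top u\|\le1$ and $\|E^\top u\|_1\le\sqrt t$. Sorting its coordinates by magnitude into blocks of size $t$ writes $E^\top u$ as a sum of $t$-sparse vectors of total norm at most 2. Proposition 6 therefore gives the new map $\mathrm{RIP}(tb,r,O(r\xi))$. Compress it as before, and use $E^\top\hat XE$ to find the clique. ∎

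## 6. Proof of Theorem 2

We count real arithmetic operations, with random access to the sketching matrices and the usual cost for small singular value decompositions.

Let $X_0\in\mathcal M_{s,r}$ be closest to $X$, let $R_0$ be its row support, and put $\Delta=\|X-X_0\|$. For a set $R$ of rows, $X_{-R}$ is $X$ with those rows set to zero. *Typically* means with probability at least $0.999$. Each typical $O(\cdot)$ bound below follows from Markov's inequality with a large absolute constant. All random objects are drawn independently.

We use two known facts.

- **Heavy hitters** [16]. There is a linear sketch of $z\in\mathbb R^N$ with $O(s\log N)$ rows and decoding time $s\operatorname{polylog}N$. It typically returns a list of $O(s)$ indices containing every $i$ with $z_i^2>\|z_{\rm tail}\|^2/s$. Here $z_{\rm tail}$ omits the $s$ largest coordinates in magnitude.
- **Gaussian regression** [17, Appendix A]. If $Q$ has at most $j$ orthonormal columns and $\Theta$ is standard Gaussian with $2j+1$ rows, then for fixed $Z$,
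$$\mathbb E\|Z-Q(\Theta Q)^+\Theta Z\|^2\le2\|Z-QQ^\top Z\|^2. \tag{6}$$

**Step 1: find the important rows.** Store heavy-hitter sketches of $Xg_1$ and $Xg_2$, where $g_1,g_2$ are standard Gaussian vectors. Let $R$ be the union of the two lists.

Typically both vectors have norm $O(\Delta)$ outside $R_0$. In that case every $i\in R_0\setminus R$ satisfies $|(Xg_1)_i|,|(Xg_2)_i|\le\lambda$, for a fixed $\lambda=O(\Delta/\sqrt s)$. A nonzero row $X_i$ satisfies both inequalities with probability at most $\lambda^2/\|X_i\|^2$. The expected total squared norm of such rows in $R_0$ is thus at most $s\lambda^2$. So typically $\|X_{-R}\|=O(\Delta)$.

**Step 2: access these rows.** This step is a variant of Price's set-query sketch [18]. Let $b=O(s)$ be 100 times the maximum size of $R$. Give each $j\in[N]$ a random sign $\epsilon_j$ and uniform endpoints $a_j\in[b]$ and $a'_j\in[2b]\setminus[b]$. Let $\Psi$ have $j$-th column $\epsilon_j(e_{a_j}-e_{a'_j})$.

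View the indices in $R$ as edges. The expected number of cycles is at most $\sum_{j\ge2}100^{-j}$, so typically they form a forest. For $i\in R$, let $K_i$ be the component of $a_i$ after deleting edge $i$. Counting paths gives $\mathbb E|K_i|\le\sum_{j\ge0}100^{-j}\le2$.

Define $(Lz)_i=\epsilon_i\sum_{a\in K_i}z_a$ for $i\in R$, and zero otherwise. On a forest, $L$ can be applied in $O(s)$ operations using subtree sums, and for $i\in R$,
$$(L\Psi X)_i=X_i+\sum_{j\notin R}\epsilon_i\epsilon_j\big(\mathbf 1_{a_j\in K_i}-\mathbf 1_{a'_j\in K_i}\big)X_j.$$
The last sum has expected squared norm at most $2\|X_{-R}\|^2/b$. Hence $\tilde X=L\Psi X$ has $O(s)$ nonzero rows and typically satisfies $\|\tilde X-X\|=O(\Delta)$.

**Step 3: find the column and row spaces.** Store $\Psi X\Omega$, where $\Omega$ is Gaussian with $2r+1$ columns. The decoder computes $\tilde X\Omega=L(\Psi X\Omega)$ and an orthonormal basis $Q$ of its column space.

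Apply (6) to $\tilde X^\top$, with $\Omega^\top$ and a basis of the row space of $X_0$. This shows that $\tilde X$ is typically within $O(\Delta)$ of a matrix of the form $\tilde X\Omega M$. Thus $\|X-QQ^\top X\|=O(\Delta)$.

Repeat Steps 1–3 for $X^\top$ to obtain $P$ with $\|X-XPP^\top\|=O(\Delta)$. Both $P$ and $Q$ have $O(s)$ nonzero rows.

**Step 4: reconstruct.** Store $\Theta X\Xi^\top$, where $\Theta$ and $\Xi$ are Gaussian with $4r+3$ rows. Put
$$X_1=X\Xi^\top\big((\Xi P)^+\big)^\top P^\top,\qquad X_2=Q(\Theta Q)^+\Theta X_1.$$
Two applications of (6) show that typically $\|X_1-X\|=O(\Delta)$ and then $\|X_2-X\|=O(\Delta)$. The factors of $X_2$ can be computed from the stored matrix in $O(sr^2)$ operations.

Finally, truncate $X_2$ to rank $r$, then to its $s$ largest rows, then to its $s$ largest columns. Each operation takes a nearest point in a set containing $X_0$, so it at most doubles the distance to $X_0$. Each also preserves the earlier constraints. The result is the required $\hat X$.

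The sketch has $O(s\log N+sr)$ entries. Fewer than 100 typical events were used, so the success probability is at least $0.9$.

**Optimality.** The guarantee implies exact recovery, with probability $0.9$, of a Gaussian matrix supported on a fixed $s\times r$ block. This forces $m\ge sr$. Applied to matrices with one nonzero column, it gives $\ell_2/\ell_2$ sparse recovery, which needs $\Omega(s\log(N/s))$ measurements [19]. ∎
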